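\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cN}{{\cal N}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\Spec}{{\rm Spec}\,}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{{\it Proof:\/}}{$\square$\vskip 0.08in}

\begin{document}
\title{Skein modules at the $4$th roots of unity are $PGL_2$-character rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
At $A=-1$ the Kauffman bracket skein module of a $3$-manifold is its
$SL_2$-character ring. We prove that at $A=\sqrt{-1}$ the skein module of any
closed oriented $3$-manifold is the coordinate ring of its whole
$PGL_2$-character scheme. We also describe the skein modules at $A^4=1$ of all
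oriented $3$-manifolds over all commutative rings, and show that Sikora's
description of the skein algebras of surfaces extends to other values of $A$
for five surfaces only.
\end{abstract}

\section{Introduction}

Let $R$ be a commutative ring, $A\in R$ a unit, and $M$ a connected oriented
$3$-manifold with fundamental group $\pi.$ The Kauffman bracket skein module
$\cS(M,R,A)$ is the $R$-module generated by the isotopy classes of framed
unoriented links in $M,$ the empty one included, subject to the relations
\begin{equation}\label{skein}
L_\times=AL_0+A^{-1}L_\infty,\qquad L\cup\bigcirc=-(A^2+A^{-2})L.
\end{equation}
Here $L_0,L_\infty$ are the two smoothings of a crossing of $L_\times,$ and
$\bigcirc$ is a trivial framed knot in a ball disjoint from $L.$ Homology and
cohomology have coefficients in $\Z/2$ unless others are indicated. The
relations preserve homology classes, so $\cS(M,R,A)$ is a direct sum of
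submodules $\cS_h(M,R,A),$ indexed by $h\in H=H_1(M).$

The skein algebra $\cS(G,R)$ of a group $G$ is the commutative $R$-algebra with
generators $x_g,$ $g\in G,$ and relations $x_e=2,$
$x_fx_g=x_{fg}+x_{fg^{-1}}.$ By \cite[Theorem 2.8]{PS}, disjoint union makes
$\cS(M,R,-1)$ an algebra, and
\begin{equation}\label{PS}
\cS(M,R,-1)\simeq\cS(\pi,R),
\end{equation}
a knot representing $g$ being sent to $-x_g.$ If $G$ is finitely generated and
$R$ is a field of characteristic $0,$ then $x_g\mapsto\tr\rho(g)$ identifies
$\cS(G,R)$ with the character ring $R[\Hom(G,SL_2)]^{SL_2};$ see \cite{Bu} and
\cite[Section 7]{PS}. All coordinate rings in this paper are taken with their
nilpotents.

Suppose now that $A^2=-1.$ Sikora \cite{Si} proved that $\cS(M,R,A)$ is again a
commutative algebra isomorphic to $\cS(\pi,R),$ provided that $M$ lies in a
rational homology sphere with no $2$-torsion in its homology. Thickened
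surfaces were treated in \cite{Si} and \cite{Mar}. Frohman, Kania-Bartoszynska
and L\^e \cite{FKL} identified the summand $\cS_0(M,\C,A),$ in the absence of
$2$-torsion, with the coordinate ring of the $PGL_2$-characters which lift to
$SL_2.$ The most general result so far is due to Detcherry \cite{De}. For closed
$M$ he identified each $\cS_h(M,\C,A)$ with an isotypic component of a twisted
$SL_2$-character ring, and deduced that $\dim\cS(M,\C,A)$ is at least the number
of $PGL_2(\C)$-characters of $\pi.$ Our main result is that, for closed $M,$ the
skein module is itself a character ring, with no assumption on homology.

\begin{theorem}\label{th1} (Proof in Section \ref{sproofs})
If $M$ is closed, $R$ is a field of characteristic $0,$ and $A^2=-1,$ then there
is an isomorphism
$$\cS(M,R,A)\simeq R[\Hom(\pi,PGL_2)]^{PGL_2}.$$
Under it, adding to a link two parallel copies of a framed knot representing
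$g\in\pi$ becomes multiplication by $(\tr\rho(g))^2/\det\rho(g).$
\end{theorem}

In particular, $\cS(M,R,A)$ carries the structure of a commutative algebra. If
$H=0$ then the $SL_2$- and $PGL_2$-character rings coincide, which explains the
form of Sikora's theorem.

To treat other rings and other manifolds we need some notation. For $h\in H$
there is a unique class $b(h)\in H^2(M)$ such that
\begin{equation}\label{bh}
\langle b(h),[\Sigma]\rangle=h\cdot\Sigma+\chi(\Sigma)\quad{\rm mod}\ 2
\end{equation}
for all closed embedded surfaces $\Sigma\subset M,$ orientable or not; see Lemma
\ref{square}. Given $b\in H^2(M),$ let $\pi_b$ be the fundamental group of the
homotopy fiber of $b:M\to K(\Z/2,2),$ and let $z\in\pi_b$ be the image of the
generator of $\pi_2K(\Z/2,2).$ If $b$ vanishes on $\pi_2(M),$ it belongs to
$H^2(\pi)\subset H^2(M),$ and $\pi_b$ is the central extension of $\pi$ by
$\{e,z\}$ with class $b.$ Otherwise $\pi_b=\pi$ and $z=e.$\vspace{.1in}

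\noindent{\bf Definition} {\em If $A^4=1,$ the skein algebra twisted by $b$ is
$$\cT^b=\cS(\pi_b,R)/(x_{zg}-A^2x_g,\ g\in\pi_b).$$
It is graded, $\cT^b=\bigoplus_{h\in H}\cT^b_h,$ the degree of $x_g$ being the
image of $g$ in $H.$}

\begin{theorem}\label{th2} (Proof in Section \ref{sproofs})
Let $M$ be arbitrary, possibly non-compact or with boundary, let $R$ be any
commutative ring, and let $A^4=1.$ For each $h\in H$ there is an isomorphism of
$R$-modules
$$\Psi:\cS_h(M,R,A)\to\cT^{b(h)}_h.$$
For a link $L$ with $n$ components,
$\Psi(L)=(-1)^n(-A)^{-D(L)}x_{g_1}\cdots x_{g_n},$ where $g_j\in\pi_{b(h)}$ lifts
the class of the $j$th component and $D(L)\in\Z/4.$\footnote{The lifts and the
function $D$ are defined in Section \ref{sproofs}.}
\end{theorem}

For closed $M,$ $R=\C$ and $A=\pm\sqrt{-1}$ this is \cite[Theorem A]{De}, and we
take the class $b(h)$ and the twisted algebras from that paper. Its proof uses a
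surgery presentation of $M.$ Ours uses surfaces in $M\times[0,1].$

Let $M$ be compact, and let $H_\partial\subset H$ consist of the classes which
have zero intersection with all closed surfaces. This is the image of
$H_1(\partial M),$ and its cosets are the fibers of $h\mapsto b(h).$ For $b=b(h)$
put
$$\cP_b=\bigoplus_{h'\in H_\partial}\cT^b_{h'},\qquad
\cN_b=\bigoplus_{h'\in h+H_\partial}\cT^b_{h'}.$$
By Theorem \ref{th2}, $\cS(M,R,A)\simeq\bigoplus_b\cN_b$ is a module over the
algebra $\cP=\prod_b\cP_b.$ Under Sikora's assumption $b(h)=0$ for all $h,$ and
both are equal to $\cS(\pi,R).$ Under the assumptions of Theorem \ref{th1}, $\cP$
is the $PGL_2$-character ring (Lemma \ref{characters}).

\begin{theorem}\label{th3} (Proof in Section \ref{sproofs})
Let $M$ be compact, $\frac12\in R$ and $A^2=-1.$
\begin{enumerate}
\item[(1)] $\cS(M,R,A)$ is an invertible $\cP$-module.
\item[(2)] If $M$ is closed and $R$ contains a field, then $\cS(M,R,A)\simeq\cP$
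as a $\cP$-module.
\end{enumerate}
\end{theorem}

Part (2) is the main new step. We show that the monodromy of the line bundle in
(1) is governed by a Pontryagin number of a bundle over $M\times S^1$ which is
flat along $M,$ and that this number vanishes. Examples in Section \ref{sproofs}
show that (1) fails without $\frac12,$ and that (2) fails for manifolds with
boundary, even over $\C.$ We do not know whether the conclusion of (2) holds for
all closed $M$ over $\Z[\frac12,\sqrt{-1}].$

\section{Other values of $A$ and skein algebras of surfaces}

Theorem \ref{th2} comes from a symmetry which exists for every $A.$ Let
$W\subset M$ be a properly embedded $1$-manifold. We call it dual to
$b\in H^2(M)$ if $W\cdot\Sigma=\langle b,[\Sigma]\rangle$ for all closed surfaces
$\Sigma.$ Every $b$ has a dual, by Poincar\'e--Lefschetz duality. For
$\varepsilon\in R$ with $\varepsilon^2=1,$ let $\cS^W(M,R,A,\varepsilon)$ be the
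quotient of $\cS(M\setminus W,R,A)$ by the relations $L'=\varepsilon L,$ where
$L'$ is obtained by passing a strand of $L$ once through $W.$ This module is
graded by $H.$ By general position, $\cS^W(M,R,A,1)=\cS(M,R,A).$

\begin{theorem}\label{th4} (Proof in Section \ref{sproofs})
Let $M,R,A$ be arbitrary, let $\zeta\in R$ satisfy $\zeta^4=1,$ and let $W$ be
dual to $b(h).$ Then $L\mapsto\zeta^{-D(L)}L$ defines an isomorphism
$$\cS_h(M,R,\zeta A)\to\cS^W_h(M,R,A,\zeta^2).$$
\end{theorem}

For $\zeta=-1$ this recovers Barrett's theorem \cite{Ba}, that the skein modules
at $A$ and $-A$ are isomorphic.

Our last result concerns a compact connected oriented surface $F.$ Stacking of
links makes the skein module of $F\times[0,1]$ an algebra, $\cS(F,R,A).$ Let
$\omega$ be the intersection form on $H_1(F,\Z).$\vspace{.1in}

\noindent{\bf Definition} (\cite{Si}) {\em $\cS_\omega(\pi_1(F),R,A)$ is the
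associative $R$-algebra with generators $x_g,$ $g\in\pi_1(F),$ and relations
$x_e=2,$ $x_{fgf^{-1}}=x_g,$ and
\begin{equation}\label{deformed}
x_fx_g=A^{\omega(f,g)}x_{fg}+A^{-\omega(f,g)}x_{fg^{-1}}.
\end{equation}}

Sikora showed that this algebra is isomorphic to $\cS(F,R,A)$ at the $4$th roots
of unity. He asked whether this extends to other $A,$ and noted that it does for
the torus.

\begin{theorem}\label{th5} (Proof in Section \ref{sproofs})
Let $R$ be a field and $A^4\ne1.$ The $R$-algebras $\cS_\omega(\pi_1(F),R,A)$ and
$\cS(F,R,A)$ are isomorphic if and only if $F$ is the closed torus or a sphere
with at most three holes.
\end{theorem}

\section{The proofs}\label{sproofs}

Let $X={\rm int}\,M\times S^1.$ For $c\in H_2(X),$ let $P(c)\in\Z/4$ be the
Pontryagin square of the dual compactly supported class, evaluated on $X.$ It
satisfies $P(c+c')=P(c)+P(c')+2\,c\cdot c'.$ We use Whitney's congruence in the
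form given in \cite{Mas} and \cite[Proposition 1]{KS}: a closed embedded surface
$S\subset X,$ orientable or not, with normal Euler number $e(S)$ satisfies
\begin{equation}\label{Whitney}
P([S])=e(S)+2\chi(S)\quad{\rm mod}\ 4.
\end{equation}

\begin{lemma}\label{square}
For $h\in H$ and a closed embedded surface $\Sigma\subset M,$
$$P(h\times[S^1]+[\Sigma])=2(h\cdot\Sigma+\chi(\Sigma)).$$
Formula (\ref{bh}) defines a class $b(h)\in H^2(M).$
\end{lemma}

\begin{proof}
Represent $h$ by a link $L.$ Both $L\times S^1$ and $\Sigma\times\{pt\}$ have
nowhere vanishing normal fields. By (\ref{Whitney}), $P$ takes the values $0$ and
$2\chi(\Sigma)$ on them. Their intersection number is $h\cdot\Sigma,$ and the
formula follows. It shows that $\chi(\Sigma)$ mod $2$ depends only on
$[\Sigma].$ The dependence is additive, because classes coming from $H_2(M)$ do
not intersect in $X.$ Finally, every class in $H_2(M)$ is represented by an
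embedded surface, and $H^2(M)=\Hom(H_2(M),\Z/2).$
\end{proof}

The next lemma provides a substitute for the self-linking function of \cite{Si}.
Euler characteristics of spanning surfaces play a similar role in \cite{Mar}, and
normal Euler numbers of cobordisms were used in skein theory in \cite{Ka}.

\begin{lemma}\label{D}
Let $W$ be dual to $b(h).$ There is a $\Z/4$-valued function $D$ on the isotopy
classes of those framed links in $M\setminus W$ which represent $h\in H,$ such
that
\begin{enumerate}
\item[(1)] $D(L_0)=D(L_\times)+1$ and $D(L_\infty)=D(L_\times)-1;$
\item[(2)] $D(L\cup\bigcirc)=D(L)+2;$
\item[(3)] passing a strand through $W$ changes $D$ by $2;$
\item[(4)] adding two parallel copies of a framed knot does not change $D.$
\end{enumerate}
\end{lemma}

\begin{proof}
Any two such links $L,L'$ cobound a compact embedded surface
$S\subset M\times[0,1],$ with $\partial S=L\times\{0\}\cup L'\times\{1\}.$ Indeed,
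being homologous mod $2,$ they cobound a generically immersed one, and near each
double point the two sheets can be replaced by an annulus. Let $e(S)$ be the
normal Euler number relative to the framings. We orient $M\times[0,1]$ so that
adding a positive kink to $L'$ increases $e(S)$ by $1.$ Put
$$d(S)=e(S)+2\chi(S)+2\,S\cdot(W\times[0,1])\in\Z/4.$$

Let $S'$ be another such surface. Gluing $S$ to the reflection of $S'$ in the
interval direction, we obtain a closed surface $S''\subset X$ with
$e(S'')=e(S)-e(S')$ and $\chi(S'')=\chi(S)+\chi(S').$ By the K\"unneth formula,
$[S'']=h\times[S^1]+[\Sigma]$ for some $\Sigma\subset M,$ and hence
$S''\cdot(W\times S^1)=W\cdot\Sigma.$ By (\ref{Whitney}), Lemma \ref{square} and
(\ref{bh}),
$$d(S)-d(S')=P([S''])+2\,W\cdot\Sigma=0.$$
So $d(S)=d(L,L')$ depends on the links only. It is additive under stacking and
vanishes on isotopies in $M\setminus W.$ Fix a link $L_*$ representing $h$ and
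define $D(L)=d(L_*,L).$

For (2), use $L\times[0,1]$ together with a disk; here $e=0$ and $\chi=1.$ For
(4), use $L\times[0,1]$ together with the annulus between the two copies; here
$e=\chi=0.$ Neither surface meets $W\times[0,1].$ For (3), use the trace of the
isotopy, which has $e=\chi=0$ and meets $W\times[0,1]$ once.

For (1), let $B\subset M\setminus W$ be the ball containing the crossing. Choose
once and for all cobordisms in $B\times[0,1]$ from the crossing to its two
smoothings, and extend them by the product outside $B.$ Their values of $d$ do
not depend on what lies outside $B.$ We may therefore compute them in
${\mathbb R}^3,$ with $L_\times$ a circle with one positive kink. Then
$L_0=\bigcirc\cup\bigcirc$ and $L_\infty=\bigcirc,$ so that
$D(L_\times)=D(L_\infty)+1$ and $D(L_0)=D(L_\infty)+2.$
\end{proof}

\noindent{\bf Proof of Theorem \ref{th4}:}
Both modules are quotients of the free module on the links of Lemma \ref{D}, and
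$L\mapsto\zeta^{-D(L)}L$ is an automorphism of that free module. Since
$\zeta^2=\zeta^{-2},$ it acts on the defining relations of $\cS_h(M,R,\zeta A)$ as
follows:
\begin{align*}
L_\times-\zeta AL_0-(\zeta A)^{-1}L_\infty&\ \mapsto\
\zeta^{-D(L_\times)}(L_\times-AL_0-A^{-1}L_\infty),\\
L\cup\bigcirc+\zeta^2(A^2+A^{-2})L&\ \mapsto\
\zeta^{2-D(L)}(L\cup\bigcirc+(A^2+A^{-2})L),\\
L'-L&\ \mapsto\ \zeta^{2-D(L)}(L'-\zeta^2L).
\end{align*}
Up to units, these are the defining relations of $\cS^W_h(M,R,A,\zeta^2).$
$\square$\vspace{.1in}

\noindent{\bf Proof of Theorem \ref{th2}:}
Let $W$ be dual to $b=b(h),$ and let $\varepsilon=A^2.$ Theorem \ref{th4}, with
$\zeta=-A$ and with $-1$ in place of $A,$ gives
$\cS_h(M,R,A)\simeq\cS^W_h(M,R,-1,\varepsilon).$ Let $G=\pi_1(M\setminus W),$ and
let $\mu$ range over all conjugates of the meridians of $W$ and of their
inverses. Passing through $W$ changes the class of one component of a link from
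$g$ to $\mu g.$ All $g$ and $\mu$ occur, and the other components are arbitrary.
Hence (\ref{PS}), applied to $M\setminus W,$ yields
\begin{equation}\label{quotient}
\cS^W(M,R,-1,\varepsilon)\simeq\cS(G,R)/(x_{\mu g}-\varepsilon x_g).
\end{equation}

The homotopy fiber of $b$ is a principal $K(\Z/2,1)$-bundle over $M.$ As $b$ is
the image of the Thom class of $W,$ this bundle has a section over
$M\setminus W$ which extends over no meridian disk. By van Kampen's theorem,
$\pi_b$ is the quotient of $G\times\langle z\mid z^2\rangle$ by the relations
$\mu=z.$ Thus $x_{z^jg}\mapsto\varepsilon^jx_g,$ for $g\in G,$ is a well defined
homomorphism from $\cT^b$ to the right side of (\ref{quotient}). Its inverse is
induced by $G\to\pi_b.$ All these maps preserve the gradings. The resulting
isomorphism $\Psi$ has the stated form, where $L\subset M\setminus W$ and the
$g_j$ are the images of the classes of its components under $G\to\pi_b.$
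$\square$\vspace{.1in}

Until the end of the proof of Theorem \ref{th1} we assume that $M$ is compact,
$\frac12\in R$ and $A^2=-1.$ The relations of $\cT^b$ then read $x_{zg}=-x_g.$
They make sense over any $\Z[\frac12]$-algebra and commute with extension of
scalars. We write $\cT^b(R)$ when the ring matters. The algebra $\cT^b$ is
finitely generated, as is the skein algebra of any finitely generated group
\cite{PS}. If $z=e$ then $\cT^b=0,$ so we only need to consider $b\in H^2(\pi).$

Let $Y_b$ be the scheme of representations $\rho:\pi_b\to SL_2$ with
$\rho(z)=-I.$ The group $\Gamma=H^1(M)$ acts on it by
$(\gamma\rho)(g)=(-1)^{\gamma(g)}\rho(g),$ and on $\cT^b_h$ by $(-1)^{\gamma(h)}.$
Traces define an equivariant map $\tau:Y_b\to\Spec\cT^b.$ The scheme
$\Hom(\pi,PGL_2)$ is the disjoint union of the open and closed subschemes $Z_b,$
$b\in H^2(\pi),$ on which the obstruction to lifting to $SL_2$ equals $b.$ Since
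$SL_2\to PGL_2$ is an \'etale double covering, $Y_b\to Z_b$ is an \'etale
principal $\Gamma$-bundle. The next lemma collects standard invariant theory.

\begin{lemma}\label{characters}
\begin{enumerate}
\item[(1)] Over an algebraically closed field $k$ of characteristic $\ne2,$ the
map $\tau$ is surjective on $k$-points and bijective on connected components.
\item[(2)] Over a field $R$ of characteristic $0,$ it induces an isomorphism
$\cT^b_0\simeq R[Z_b]^{PGL_2}.$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Every function $t:\pi_b\to k$ with $t(e)=2$ and
$t(f)t(g)=t(fg)+t(fg^{-1})$ is the trace of a representation $\rho$ into
$SL_2(k),$ by \cite[Lemma 1.9 and Theorem 2.12]{Ch}. Since $z^2=e,$ we have
$\rho(z)=\pm I,$ and $t(z)=-2$ forces $\rho(z)=-I.$ This proves surjectivity.

A choice of $r$ generators of $\pi_b$ makes the connected components of $Y_b$
disjoint, closed, conjugation invariant subsets of $M_2(k)^r.$ Since $GL_2$ is
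reductive, there is an invariant polynomial equal to $1$ on a given component and
to $0$ on the others. The invariants of matrices are generated by the traces and
determinants of their products \cite{Do}. So on $Y_b$ this polynomial comes from
an element of $\cT^b,$ which by surjectivity takes only the values $0$ and $1.$
Hence different components of $Y_b$ map to different components of $\Spec\cT^b.$

(2) If $Z\in SL_2$ satisfies $Z^2=I,$ over any ring containing $\frac12,$ then
$(\tr Z)Z=2I.$ Thus $Z$ is a scalar with square $1,$ and $\Hom(\pi_b,SL_2)$ is the
disjoint union of the schemes $\Hom(\pi,SL_2)$ and $Y_b.$ The traces of
$\rho(zg)+\rho(g)$ vanish on $Y_b,$ and the one with $g=e$ equals $4$ on the other
part. As $\cS(\pi_b,R)$ is the $SL_2$-character ring of $\pi_b,$ we get
$\cT^b=R[Y_b]^{SL_2}.$ Now take $\Gamma$-invariants.
\end{proof}

The following lemma is the heart of the paper. In characteristic $0$ it rests on
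the classical computation which shows that Chern--Simons invariants are constant
in families of flat connections. In characteristic $p$ this is replaced by a
standard argument with Frobenius weights.

\begin{lemma}\label{key}
Let $M$ be closed and $b=b(h).$ Over an algebraically closed field $k$ of
characteristic $\ne2,$ if $\gamma\in\Gamma$ maps some connected component of $Y_b$
to itself, then $\gamma(h)=0.$
\end{lemma}

\begin{proof}
Since $X=M\times S^1$ is closed, we may regard $P$ as a function on $H^2(X).$ Let
$\theta$ generate $H^1(S^1).$ If $W$ is dual to $b$ and $\Sigma$ is dual to some
$\delta\in\Gamma,$ then $b+\delta\theta$ is dual to $[W]\times[S^1]+[\Sigma].$ By
Lemma \ref{square} and (\ref{bh}),
\begin{equation}\label{monodromy}
P(b+\delta\theta)=2(W\cdot\Sigma+\chi(\Sigma))=2\,h\cdot\Sigma=2\delta(h).
\end{equation}
Recall also that every bundle $E$ with structure group $SO(3),$ or equivalently
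$PGL_2(\C),$ satisfies
\begin{equation}\label{DW}
p_1(E)\equiv\mbox{the Pontryagin square of }w_2(E)\quad{\rm mod}\ 4;
\end{equation}
see \cite{DW}. Here $p_1(E)=-c_2({\rm ad}\,E),$ and $w_2(E)$ is the obstruction to
lifting $E$ to $SL_2.$

We may assume that $\gamma\ne0.$ Connected components do not change under
extensions of algebraically closed fields, so we may also assume that $k=\C$ or
$k=\overline{\F}_p.$ Let $\rho$ be a point of the given component. Then $\rho$ and
$\gamma\rho$ are joined by a connected chain of irreducible curves in $Y_b.$

{\em Case $k=\C.$} Using the normalizations of these curves, choose a smooth path
$\rho_t$ in $Y_b$ from $\rho$ to $\gamma\rho,$ constant near its ends. It projects
to a loop in $Z_b.$ This loop defines a $PGL_2(\C)$-bundle $E$ over $M\times S^1$
whose restriction to $M\times\{t\}$ is the flat bundle given by $\rho_t.$

The restriction of $w_2(E)$ to $M$ is $b.$ Take a loop in $M$ and a lift
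$g\in\pi_b$ of its class. Over the product of this loop with $S^1,$ the bundle $E$
has the clutching function $t\mapsto\pm\rho_t(g),$ which lifts to a closed loop in
$SL_2(\C)$ exactly when $\gamma(g)=0.$ Hence $w_2(E)=b+\gamma\theta.$

Extend the flat connections on the slices $M\times\{t\}$ to a connection on $E.$
Its curvature has the form $\Omega=dt\wedge\alpha,$ so
$\tr(\Omega\wedge\Omega)=0.$ Therefore $p_1(E)=0$ in $H^4(X,\Z)=\Z.$ By (\ref{DW})
and (\ref{monodromy}), $\gamma(h)=0.$

{\em Case $k=\overline{\F}_p.$} The image of the chain of curves is a connected
curve $C\subset Z_b,$ defined over some finite field $\F_q.$ By construction,
$\gamma$ lies in the image of the monodromy $m:\pi_1^{et}(C)\to\Gamma$ of the
covering $Y_b\to Z_b.$

We use \'etale cohomology, and regard a topological space as a constant \'etale
sheaf of spaces. Thus $M\times C$ is the simplicial scheme given by a
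triangulation of $M.$ The representations parametrized by $C$ define a
$PGL_2$-bundle $E$ over $M\times C,$ which is defined over $\F_q.$ It has classes
$p_1(E)\in H^4(M\times C,\Z_2(2))$ and $w_2(E)\in H^2(M\times C,\Z/2),$ where
$\Z_2$ denotes the $2$-adic integers. Note that $\Z/4(2)=\Z/4.$ Relation
(\ref{DW}) still holds. Indeed, both of its sides come from classes on $BPGL_2$
over $\Z[\frac12],$ and the specialization map between the $\Z/4$-cohomology of
$BPGL_2$ over $\C$ and over $k$ is an isomorphism \cite{FP,Fr}.

Consider the slant product
$$\kappa=p_1(E)/[M]\in H^1(C,\Z_2(2)).$$
It is fixed by Frobenius, and the group containing it is torsion free. If it were
not zero, $q^2$ would be an eigenvalue of the geometric Frobenius on
$H^1(C,\Q_2).$ But by Weil's theorem these eigenvalues have absolute values $1,$
$q^{1/2}$ or $q.$ (They come from the singularities of $C,$ from the Jacobians of
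its components, and from the punctures, respectively.) Hence $\kappa=0.$

It remains to compute $\kappa$ mod $4.$ Since $M$ is a finite complex, $w_2(E)$
amounts to a map from $C$ to the constant sheaf of the space of maps
$M\to K(\Z/2,2).$ It lands in the component $T$ of $b,$ and $\pi_1(T)=\Gamma.$ The
pull-back to $C$ of the universal covering of $T$ parametrizes the isomorphisms
between $\pi_b$ and the central extension of $\pi$ induced by a point of $C.$ In
other words, it is the restriction of $Y_b\to Z_b.$ By (\ref{DW}), $\kappa$ mod
$4$ is pulled back from $H^1(T,\Z/4)=\Hom(\Gamma,\Z/4),$ namely from the slant
product with $[M]$ of the Pontryagin square of the tautological class on
$M\times T.$ On the loop $\delta\in\Gamma$ this homomorphism takes the value
$P(b+\delta\theta)=2\delta(h).$ Its composition with $m$ is $\kappa$ mod $4,$ which
is zero. Therefore $\gamma(h)=0.$
\end{proof}

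\noindent{\bf Proof of Theorem \ref{th3}:}
Fix $h$ and let $b=b(h).$

(1) It suffices to show that the ideal $\cN_b\cdot\cN_b$ of $\cP_b$ contains $1,$
for then multiplication $\cN_b\otimes_{\cP_b}\cN_b\to\cP_b$ is an isomorphism.
This is a statement about stabilizers of characters; for closed $M$ over $\C,$
compare \cite[Lemma 5.12]{De}.

Suppose that the ideal is proper. The algebra $\cT^b$ is integral over $\cP_b,$
because squares of homogeneous elements have degree $0.$ So some homomorphism from
$\cT^b$ to an algebraically closed field $k$ vanishes on $\cN_b.$ By Lemma
\ref{characters}(1), it is the character of some $\rho\in Y_b(k).$ Let
$H_\rho\subset H$ be generated by the classes of all $g$ with $\tr\rho(g)\ne0.$
Every element of $H_\rho$ is the degree of a monomial which does not vanish at
$\rho,$ so $h\notin H_\rho+H_\partial.$ Choose $\gamma\in\Gamma$ which vanishes on
$H_\rho+H_\partial$ and has $\gamma(h)=1.$ Then $\tr\rho(g)=0$ whenever
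$\gamma(g)=1.$ As $\gamma$ vanishes on $H_\partial,$ it is given by intersection
with a closed embedded surface $\Sigma.$ As $M$ is orientable, $\gamma$ restricts
to the orientation character of $\Sigma.$

Let $\Sigma'$ be a component of $\Sigma.$ Lift the standard generators of
$\pi_1(\Sigma')$ to $\pi_b$ and apply $\rho.$ The standard relator then takes the
value $(-1)^{\langle b,[\Sigma']\rangle}I.$ If $\Sigma'$ is non-orientable, the
relator is $c_1^2\cdots c_n^2$ with all $\gamma(c_j)=1.$ Each $\rho(c_j)$ has trace
$0$ and hence square $-I,$ so the value is $(-1)^nI=(-1)^{\chi(\Sigma')}I.$ If
$\Sigma'$ is orientable, the relator is a product of commutators of elements of
$\ker\gamma\subset\pi_b.$ The restriction of $\rho$ to $\ker\gamma$ is reducible:
otherwise its image would span $M_2(k),$ and for $g\notin\ker\gamma$ we would have
$\tr(\rho(g)Q)=0$ for every matrix $Q.$ So the value of the relator is unipotent,
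and equals $I=(-1)^{\chi(\Sigma')}I.$

Summing over the components, we get $\langle b,[\Sigma]\rangle=\chi(\Sigma)$ mod
$2.$ By (\ref{bh}), $\gamma(h)=h\cdot\Sigma=0,$ a contradiction.

(2) Now $H_\partial=0,$ so $\cP_b=\cT^b_0$ and $\cN_b=\cT^b_h.$ It is enough to
find a unit of $\cT^b$ of degree $h,$ and to do so over the prime field
$k_0\subset R.$ Let $k$ be its algebraic closure. By Lemmas \ref{characters}(1)
and \ref{key}, the character $\gamma\mapsto(-1)^{\gamma(h)}$ is trivial on the
stabilizer of every connected component of $\Spec\cT^b(k).$ Hence there is a
function $u$ from the set of components to $\{\pm1\}$ such that
$u(\gamma c)=(-1)^{\gamma(h)}u(c).$ Regarded as a combination of idempotents, $u$
is an element of $\cT^b_h(k)$ with $u^2=1.$

Let $U$ be the largest finite \'etale $k_0$-subalgebra of $\cT^b(k_0).$ It is
$\Gamma$-invariant, hence graded, and $U\otimes k$ is the span of the idempotents
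of $\cT^b(k).$ Thus $U_h\otimes k$ is freely generated by $u$ over $U_0\otimes k.$
Since $U_0$ is a product of fields, $U_h$ is free of rank one over $U_0.$ Its
generator divides $u$ in $U\otimes k,$ and so it is a unit.
$\square$\vspace{.1in}

\noindent{\bf Proof of Theorem \ref{th1}:}
By Poincar\'e duality, $h\mapsto b(h)$ is a bijection from $H$ to $H^2(M).$ By
Lemma \ref{characters}(2),
$$\cP=\prod_{b\in H^2(\pi)}R[Z_b]^{PGL_2}=R[\Hom(\pi,PGL_2)]^{PGL_2}.$$
Theorem \ref{th3}(2) gives a $\cP$-linear isomorphism $\cS(M,R,A)\simeq\cP.$ By
Lemma \ref{D}(4) and the formula for $\Psi,$ adding two parallel copies of a knot
representing $g$ acts on each summand as multiplication by $x_{\tilde g}^2,$ where
$\tilde g\in\pi_b$ is a lift of $g.$ This element is the function
$(\tr\rho(g))^2/\det\rho(g)$ on $Z_b.$
$\square$\vspace{.1in}

We now give the two examples promised in the Introduction.\vspace{.1in}

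\noindent{\bf Example 1} Let $M=S^1\times S^2,$ $R=\Z[\sqrt{-1}]$ and
$A=\sqrt{-1}.$ For $h\ne0$ the class $b=b(h)$ is non-zero on the sphere, so $z=e$
and $\cT^b=R[x]/(4,2x).$ The element $2\in\cP_b$ is non-zero and annihilates
$\cN_b.$ Thus Theorem \ref{th3}(1) needs $\frac12\in R.$\vspace{.1in}

\noindent{\bf Example 2} Let $R=\C,$ and let $M$ be the orientable interval bundle
over the closed surface $\Sigma$ with
$\pi=\langle c_1,c_2,c_3\mid c_1^2c_2^2c_3^2\rangle.$ Since $\chi(\Sigma)$ is odd,
$b(h)=0$ exactly when $h\cdot\Sigma=1.$ Thus $\cN_0$ is the part of $\cS(\pi,\C)$
which is odd under changing the signs of all three matrices $\rho(c_j).$ If
$\cS(M,\C,A)$ were free over $\cP,$ then $\cN_0$ would have a generator $u,$ and
$u$ would be a unit because $\cN_0\cdot\cN_0=\cP_0.$ Fix $J\in SL_2(\C)$ of trace
$0,$ and consider the following four families of representations, parametrized by
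$Q\in SL_2(\C):$
$$(Q,Q^{-1},I),\quad(J,QJQ^{-1},I),\quad(Q,-Q^{-1},I),\quad(-I,Q,Q^{-1}).$$
Invertible regular functions on $SL_2(\C)$ are constant, so $u$ is constant on
each family. Hence
$$u(I,I,I)=u(J,-J,I)=u(J,J,I)=u(-I,I,I)=u(-I,-I,-I),$$
which is impossible for an odd unit. Thus Theorem \ref{th3}(2) needs $M$ to be
closed.\vspace{.1in}

Theorem \ref{th5} depends on one more lemma.

\begin{lemma}\label{collapse}
If $F$ has positive genus and $A^4-1$ is invertible, then
$x_g\in\cS_\omega(\pi_1(F),R,A)$ depends only on the class of $g$ in $H_1(F,\Z).$
\end{lemma}

\begin{proof}
Let $G=\pi_1(F).$ Putting $f=e$ in (\ref{deformed}) gives $x_g=x_{g^{-1}}.$ The
difference $\Delta(f,g,k)=x_{fgk}-x_{gfk}$ is invariant under cyclic permutations
of $f,g,k\in G.$ Expanding both sides of $x_{fg}x_k=x_{gf}x_k,$ we get
$$\Delta(f,g,k^{-1})=-A^{2\omega(fg,k)}\Delta(f,g,k).$$
Using this to invert $k,$ $g$ and $f$ in turn, we find
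$$\Delta(f^{-1},g^{-1},k^{-1})=-A^{4\omega(f,g)+4\omega(fg,k)}\Delta(f,g,k).$$
The left side is also $x_{kgf}-x_{kfg}=-\Delta(f,g,k).$ So $\Delta(f,g,k)=0$ if
$\omega(f,g)=1$ and $\omega(fg,k)=0.$ With $t=gfk$ and $[f,g]=fgf^{-1}g^{-1},$ this
says that
\begin{equation}\label{commutator}
x_{[f,g]t}=x_t
\end{equation}
whenever $\omega(f,g)=1$ and $\omega(fg,t)=0.$

The last condition can be dropped. Replacing $(f,g)$ by $(f,gf^{\pm1})$ or by
$(fg^{\pm1},g)$ changes neither $[f,g]$ nor $\omega(f,g).$ These moves generate
$SL_2(\Z),$ so they take the homology class of $fg$ to any primitive vector of the
lattice spanned by the classes of $f$ and $g.$ One such vector is
$\omega$-orthogonal to $t.$

The elements $n$ with $x_{nt}=x_t$ for all $t$ form a normal subgroup $N$ of $G.$
Suppose that $\omega(f,\cdot):G\to\Z$ is onto. By (\ref{commutator}), $f$ commutes
modulo $N$ with every $g$ such that $\omega(f,g)=1.$ These $g$ generate $G,$ so $f$
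is central in $G/N.$ Since the genus is positive, such $f$ exist and generate $G.$
Hence $G/N$ is abelian.
\end{proof}

\noindent{\bf Proof of Theorem \ref{th5}:}
For the torus the isomorphism follows from \cite{FG}, as observed in \cite{Si}.

If $F$ is planar then $\omega=0,$ and $\cS_\omega(\pi_1(F),R,A)$ is the commutative
algebra $\cS(\pi_1(F),R).$ If there are at most three holes, this algebra and
$\cS(F,R,A)$ are polynomial algebras in the same number of variables
\cite[Corollaries 4.4 and 4.5]{PS}. If there are at least four, take two simple
closed curves with geometric intersection number $2.$ Their commutator in
$\cS(F,R,A)$ is $A^2-A^{-2}$ times the difference of two non-isotopic essential
curves. It is non-zero, since the multicurves without trivial components form a
basis \cite[Fact 4.1]{PS}. So the algebras are not isomorphic.

In the remaining cases $F$ has positive genus and $\chi(F)<0.$ By Lemma
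\ref{collapse}, $\cS_\omega(\pi_1(F),R,A)$ is spanned by $1$ and by elements
$x_v,$ $v\in H_1(F,\Z).$ Fix a norm on this lattice. By (\ref{deformed}), a product
of $n$ elements $x_v$ with $|v|\le r$ lies in the span of those with $|v|\le nr.$
So the Gelfand--Kirillov dimension of this algebra is at most the first Betti
number $b_1(F).$ The Gelfand--Kirillov dimension of $\cS(F,R,A)$ is $-3\chi(F);$
see \cite{LY} for $\partial F\ne\emptyset$ and \cite{BKL} for closed $F.$ Since
$-3\chi(F)>b_1(F),$ the algebras are not isomorphic. $\square$

\end{document}
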